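# Detection of a connected cluster in an arbitrary network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A standard normal variable is observed at each of the $m$ nodes of a graph, and we test whether the mean has been raised on an unknown connected set of $k$ nodes. Minimax rates for this problem have been obtained one network at a time, and the usual procedure, the scan statistic, is NP-hard to compute. We determine the minimax detection threshold, within a factor of order $(\log m)^{3/2}$, for every network of bounded degree and every $k$. The threshold is $R_k^{-1/2}$, where $R_k$ is an effective resistance, and it is attained by the maximum of $m$ linear statistics computable in polynomial time. We reach the same accuracy, again in polynomial time, for every class of clusters described by a trellis of polynomial size. For connected clusters in networks of unbounded degree, we give a quasi-polynomial-time test that is optimal within a factor of order $(\log m)^3$. The first two lower bounds come from a self-repelling walk that turns an electrical current, or the dual solution of a convex program, into a nearly least favorable prior.

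## 1. Introduction

We study the problem of deciding whether some connected group of nodes in a given network has unusually high readings. Arias-Castro, Candès and Durand [3] developed a minimax theory of this problem for lattices and for nodes spread evenly in Euclidean space. They found that some form of scan statistic is optimal up to logarithmic factors, and asked what rates can be achieved with limited computation. Two questions are left when the network is arbitrary. Which property of the network sets the detection threshold? Can that threshold be reached by a feasible test?

### 1.1. Networks beyond the lattice

Pollution is monitored along rivers, which form trees. Diseases and computer viruses spread on contact graphs, and traffic is measured on road maps. Such networks have bottlenecks, dead ends and regions of very different connectivity. A theory that covers them has to take the graph itself as its input.

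### 1.2. Mathematical framework

Let $\mathbb V$ be a set of $m\ge2$ nodes and $\mathcal K$ a class of nonempty subsets of $\mathbb V$, called clusters. We observe independent normal variables $(X_v,\ v\in\mathbb V)$ of unit variance. Under $\mathrm H_0$ all the means are zero. Under $\mathrm H_{1,K}$ the mean is $\mu>0$ on $K$ and zero elsewhere. The risk of a test $T$ and the minimax risk are
$$\gamma_{\mathcal K}(T)=\mathbb P(T=1\mid \mathrm H_0)+\max_{K\in\mathcal K}\mathbb P(T=0\mid \mathrm H_{1,K}),\qquad \gamma_{\mathcal K}=\inf_T\gamma_{\mathcal K}(T).$$
The detection threshold is $\mu^*(\mathcal K)=\inf\{\mu:\gamma_{\mathcal K}\le1/2\}$. Along a sequence of problems, the hypotheses are asymptotically inseparable if $\gamma_{\mathcal K}\to1$, and a test separates them if its risk tends to $0$. For clusters of size $k$, the signal strength used in [3] is $\Lambda=\mu\sqrt k$.

### 1.3. Scanning with a bank of filters

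A *bank* is a finite set $\mathcal W$ of nonnegative unit vectors in $\mathbb R^{\mathbb V}$, called filters. Its *margin* on $\mathcal K$ is
$$\min_{K\in\mathcal K}\ \max_{w\in\mathcal W}\ \sum_{v\in K}w_v .$$
For $\alpha\in(0,1)$, the associated test rejects when
$$\max_{w\in\mathcal W}\langle w,X\rangle>\sqrt{2\log(|\mathcal W|/\alpha)}.$$
By the normal tail bound and a union bound, a bank with margin at least $a$ has risk at most $\alpha$ when
$$\mu a\ge2\sqrt{2\log(|\mathcal W|/\alpha)}.\tag{1.1}$$
The scan statistic uses the filters $\mathbf 1_K/\sqrt{|K|}$, of which there may be exponentially many. Our filters are far fewer, and they need not resemble any cluster.

### 1.4. Existing theoretical results

Paths in lattices and regular trees were treated by Arias-Castro et al. [4]. Chatterjee and Zeitouni [7] removed the assumption of a known starting point in the planar case. Bands, tubes around curves and very small connected sets were treated in [3], where the bounds for curves and planar bands differ by a factor $(\log m)^{3/2}$. The lower bounds for lattice paths and bands rest on the unpredictable paths of [6, 13], whose construction uses the coordinates of the lattice.

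Addario-Berry et al. [2] gave general bounds in terms of the overlap of two random clusters. Abdalla, Paouris and Vershynin [1] showed that such a bound is sharp under regularity conditions. These results leave the choice of the prior to the user. Choi, Patil and Rinaldo [8] study computational limits for permutation-invariant classes.

On the algorithmic side, Sharpnack and coauthors [18, 19] analyze relaxations of the scan statistic for clusters with a small boundary. Effective resistances appear in the upper bound of [18], and near-optimality is checked on particular graphs. Qian and Saligrama [17] give a semidefinite relaxation for connected clusters and prove near-optimality on lattices of dimension one and two. We know of no earlier result that identifies the threshold for connected clusters on a general network up to polylogarithmic factors, or that gives an efficient test with such a guarantee.

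### 1.5. New theoretical results

In Section 2 we consider the class $\mathcal C_k$ of connected sets of $k$ nodes, and define an effective resistance $R_k$ of the network. Theorem 1 shows that every connected graph of maximum degree $\Delta$ satisfies
$$\frac{c}{\Delta\log(ek)}\ \le\ \mu^*(\mathcal C_k)\sqrt{R_k}\ \le\ C\sqrt{\log m}.\tag{1.2}$$
The upper bound is achieved by $m$ explicit filters. Thus, at bounded degree, restricting attention to polynomial-time tests costs at most a factor of order $(\log m)^{3/2}$. Theorem 2 removes the dependence on the degree, at the price of quasi-polynomial time and a larger logarithmic factor.

In Section 3 we consider any class whose clusters are the routes through a trellis. This includes directed paths and the tracks of a target moving on any graph. Theorem 3 shows that a single convex program gives both the threshold and a test, again within a factor of order $(\log m)^{3/2}$ when the trellis has polynomial size.

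The main difficulty is to find a prior without any geometry to guide its construction. We let a walk move in an auxiliary Gaussian field, which it raises at the nodes it visits. Its jump rates are chosen so that the field is still essentially Gaussian when the walk ends. The occupation measure of the walk is then a difference of two essentially Gaussian vectors, hence sub-Gaussian. We show that this forces two independent walks to have a small overlap.

The use of a stationary Gaussian field is borrowed from work on true self-avoiding walks [10, 14], event-chain Monte Carlo [16] and online discrepancy [15]. The new steps are the construction of such a walk from a vector-valued flow, and its use as a prior.

### 1.6. Structure of the paper

Sections 2 and 3 contain the statements. Section 4 discusses extensions, computation and open problems. The proofs are in the Supplement that follows it.

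### 1.7. Notation

We write $\|\cdot\|$ for the Euclidean norm, $\mathbf 1_K$ for the indicator vector of $K$, and $w(K)=\sum_{v\in K}w_v$. Inequalities between vectors are coordinatewise, and $w^+$ is the positive part of $w$. The letters $c$ and $C$ denote positive universal constants that may change from line to line.

## 2. Clusters as connected sets in a graph

Throughout this section, $G$ is a connected graph on $\mathbb V$ and $1\le k\le m$.

### 2.1. Networks of bounded degree

For nonempty $U\subset\mathbb V$, let $L_U$ be the Laplacian of the induced graph $G[U]$, with degrees counted inside $U$. Put $g_U=(L_U+k^{-2}I)^{-1}$. Suppose that each edge of $G[U]$ has resistance $1$ and each node is tied to the ground by a resistance $k^2$. Then $g_U(v,v)$ is the effective resistance from $v$ to the ground. Define
$$R_k=\min_{\varnothing\ne U\subset\mathbb V}\ \max_{v\in U}\ g_U(v,v).$$

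The minimum can be found by *peeling*. Start from $U_1=\mathbb V$. Let $v_i$ maximize $g_{U_i}(v,v)$ over $v\in U_i$, and put $U_{i+1}=U_i\setminus\{v_i\}$. For $v,x\in U$, let
$$W_{U,v}(x)=\Big(\sum_{y\in U,\ y\sim x}\big(g_U(v,x)-g_U(v,y)\big)^2+k^{-2}g_U(v,x)^2\Big)^{1/2},\tag{2.1}$$
and set $W_{U,v}=0$ outside $U$. This measures the current at $x$ when a unit current enters at $v$. The *peeling bank* consists of the $m$ vectors $W_{U_i,v_i}$, normalized. It can be computed with $m$ matrix inversions.

**Theorem 1.** *Let $G$ have maximum degree $\Delta$. Then $R_k=\min_i g_{U_i}(v_i,v_i)$ and*
$$\gamma_{\mathcal C_k}\ge1-C\Delta\,\mu\sqrt{R_k}\,\log(ek).$$
*Conversely, the peeling bank has margin at least $\sqrt{R_k/8}$ on $\mathcal C_k$, so its test has risk at most $\alpha$ if*
$$\mu\sqrt{R_k}\ge8\sqrt{\log(m/\alpha)}.$$

At bounded degree, the hypotheses are therefore asymptotically inseparable if $\mu\sqrt{R_k}\log(ek)\to0$. The peeling test separates them if $\mu\sqrt{R_k}\ge9\sqrt{\log m}$ and $m\to\infty$.

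The filters extend to general networks the idea behind the weighted average statistic of [4]. Their analysis uses the classical link between resistance and weights on paths [9].

### 2.2. Homogeneous and inhomogeneous networks

When all nodes look alike, the threshold can be read from the spectrum.

**Corollary 1.** *If $G$ is vertex-transitive, with Laplacian eigenvalues $\lambda_1,\dots,\lambda_m$, then (1.2) holds with*
$$R_k=\frac1m\sum_{j=1}^m\frac1{\lambda_j+k^{-2}}.$$
*Suppose instead that, along a sequence of graphs, $e^{-tL_{\mathbb V}}(v,v)\asymp t^{-d/2}+1/m$ uniformly in $v$ and $t\ge1$, for a fixed $d>0$. Then*
$$R_k\asymp\frac{k^2}{m}+\begin{cases}k^{2-d},&d<2,\\ \log(ek),&d=2,\\ 1,&d>2.\end{cases}$$

For a bounded-degree network of spectral dimension $d$, the threshold is thus $\min\{k^{-(1-d/2)_+},\sqrt m/k\}$ up to logarithmic factors. This covers fractal networks as well as lattices.

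Peeling matters when the network is inhomogeneous. Consider the comb with nodes $(i,j)$, $1\le i\le k$, $0\le j\le2k$. It has all the vertical lattice edges, and the horizontal ones along the spine $j=0$.

**Proposition 1.** *On the comb, $R_k\asymp k^{2/3}$, so $\mu^*(\mathcal C_k)=k^{-1/3+o(1)}$. The threshold for self-avoiding paths of $k$ nodes is $k^{-1/2+o(1)}$. If $\mu\to0$, every test based on the scan statistic over $\mathcal C_k$ has risk tending to $1$.*

It was asked in [3] whether connected sets and paths have comparable detection rates in the lattice. Proposition 1 shows that on a subgraph of the lattice they can differ by a power of $k$.

### 2.3. Networks of arbitrary degree

Some dependence on the degree is necessary in (1.2). On the complete graph, $R_1=2/(m+1)$ while $\mu^*(\mathcal C_1)\asymp\sqrt{\log m}$. A larger bank handles every graph.

**Theorem 2.** *Let $k\ge2$. There is a number $\Gamma_k(G)\in[1,\sqrt k]$ such that*
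$$\gamma_{\mathcal C_k}\ge1-C\mu\,\Gamma_k(G)(\log k)^{3/2}(\log m)^{1/2}.$$
*Conversely, a bank of $m^{O(\log k)}$ filters with margin at least $\Gamma_k(G)/4$ can be computed in time $m^{O(\log k)}$. Its test has risk at most $1/m$ when*
$$\mu\ge C(\log k)^2(\log m)\,\mu^*(\mathcal C_k).$$

## 3. Clusters as routes through a trellis

A *trellis* is a finite directed acyclic graph with a source $o$ and a sink $\partial$. Its other vertices are called states. Each state $x$ has a label $\theta_x$, which is either $0$ or $\mathbf 1_{\{v\}}$ for some $v\in\mathbb V$. A *route* is a directed path from $o$ to $\partial$.

We assume that every arc lies on a route, and that the labels along each route sum to $\mathbf 1_K$ for some nonempty set $K$. These sets form the class $\mathcal K$. Let $S$ be the number of arcs and $n$ the largest number of states on a route.

This is the structure used by sequential dynamic programming. The following classes have trellises of polynomial size.

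- *Directed paths* of a given length in any acyclic network. A state records the node and the step.
- *Space–time tracks* $\bigcup_t A_{x_t}\times\{t\}$. Here $(x_t)$ is a walk on any graph, and $A_x$ is any nonempty set of sensors affected by a target at $x$. A state records $x$, $t$ and a position in $A_x$.
- *Connected sets of $k$ nodes in a tree* of any degree. Starting from the top node of the set, proceed in depth-first order, and either take the next node or skip its subtree. A state records the top node, the position and the count.

Give each state a vector $\psi_x\in\mathbb R^{\mathbb V}$, and put $\psi_o=\psi_\partial=0$. For an arc $e=(x,y)$, write $d_e=\psi_y-\psi_x$. Let $\Gamma$ be the supremum of the $a\ge0$ for which some $\psi$ satisfies
$$\sum_{x\in\pi}\langle\psi_x,\theta_x\rangle>a\sum_{e\in\pi}\|d_e\|\qquad\text{for every route }\pi.\tag{3.1}$$
One may view $\psi$ as a moving template, which must collect more signal than $a$ times the distance it travels. Condition (3.1) is convex in $\psi$.

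**Theorem 3.** *For every trellis,*
$$\gamma_{\mathcal K}\ge1-C\mu\,\Gamma\log(en).$$
*Conversely, a bank of at most $S$ filters with margin at least $\Gamma/4$ can be computed in time polynomial in $S$ and $m$. In particular,*
$$\frac{c}{\log(en)}\le\mu^*(\mathcal K)\,\Gamma\le C\sqrt{\log S}.$$

## 4. Discussion

### 4.1. Extensions

Our lower bounds use normality only through (A.1). They hold for any null and anomalous distributions $F_0$ and $F_1$, with $\mu^2$ replaced by $\log(1+\chi^2(F_1,F_0))$. The upper bounds need only independent sub-Gaussian noise, and means that are nonnegative everywhere and at least $\mu$ on the cluster.

If $k$ is unknown, one may pool the peeling banks for all $k$. This gives $m^2$ filters and changes only a constant.

### 4.2. On computing the filters

The filters do not depend on the data, so they are computed once for each network. After that, the test of Theorem 1 is one matrix–vector product, and its null distribution is easy to simulate. The banks of Theorems 2 and 3 are solutions of linear programs.

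### 4.3. Open theoretical problems

Our results leave logarithmic factors undetermined. They do not sharpen the bounds of [4, 7] for paths in the planar lattice, nor settle the comparison between paths and connected sets on the full lattice. The right side of (1.2) is attained on a cycle with $k\asymp\sqrt m$, but we do not know the best possible left side. We also do not know whether Theorem 2 holds with polynomial running time.

## Supplement: Technical arguments

### A. A general lower bound

Let $K$ be a random element of $\mathcal K$ and $K'$ an independent copy. Under $\mathrm H_0$, the likelihood ratio of this prior has mean $1$ and second moment $\mathbb Ee^{\mu^2|K\cap K'|}$. The Cauchy–Schwarz inequality gives the standard bound [2, 4]
$$\gamma_{\mathcal K}\ge1-\tfrac12\big(\mathbb Ee^{\mu^2|K\cap K'|}-1\big)^{1/2}.\tag{A.1}$$
Applied to a fixed cluster of size $k$, it yields
$$\gamma_{\mathcal K}\ge1-\mu\sqrt k.\tag{A.2}$$

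**Lemma A.1.** *Let $K$ be a random element of $\mathcal K$ with $|K|\le k$. Suppose that, for some $\tau\ge1$,*
$$\mathbb Ee^{w(K)}\le e^{2+\tau^2\|w\|^2}\qquad\text{for all }w\ge0.$$
*Then $\gamma_{\mathcal K}\ge1-5\mu\tau\sqrt{\log(ek)}$.*

*Proof.* Let $E$ be an event of probability $p>0$, and let $q=\mathbb E[\mathbf 1_K\mid E]$. By Jensen's inequality, $pe^{\langle w,q\rangle}\le e^{2+\tau^2\|w\|^2}$. Taking $w=q/(2\tau^2)$ gives
$$\|q\|^2\le4\tau^2\big(2+\log(1/p)\big).\tag{A.3}$$

For $\mathbf v\in\mathbb V^j$, let $p_{\mathbf v}$ be the probability that $K$ contains every entry of $\mathbf v$. Let $q_{\mathbf v}$ be the mean of $\mathbf 1_K$ given that event. Put $M_j=\mathbb E|K\cap K'|^j$. Summing over tuples with $p_{\mathbf v}>0$, we have
$$M_j=\sum p_{\mathbf v}^2,\qquad M_{j+1}=\sum p_{\mathbf v}^2\|q_{\mathbf v}\|^2,\qquad \sum p_{\mathbf v}\le k^j.$$
Since $\log(1/p)\le j\log k+1/(pk^j)$, inequality (A.3) implies
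$$M_{j+1}\le4\tau^2\big((2+j\log k)M_j+1\big).$$
As $M_0=1$, induction gives $M_j\le b^jj!$ with $b=12\tau^2\log(ek)$.

If $b\mu^2\le1/2$, then $\mathbb Ee^{\mu^2|K\cap K'|}\le1+2b\mu^2$, and (A.1) gives $\gamma_{\mathcal K}\ge1-\mu\sqrt{2b}$. If $b\mu^2>1/2$, this last inequality is trivial. ∎

### B. A self-repelling walk

Consider a finite directed graph with a source $o$, a sink $\partial$, and states labeled as in Section 3. Cycles and repeated labels are now allowed. There are no loops, no arcs into $o$ or out of $\partial$, and no arc from $o$ to $\partial$.

A *$(\Gamma,n)$-flow* consists of weights $\nu(x)\ge0$ on the states, a nonnegative unit flow $F$ from $o$ to $\partial$, and vectors $f(e)\in\mathbb R^{\mathbb V}$ on the arcs. We require $\sum_x\nu(x)\le n$ and, for all states $x$ and arcs $e$,
$$\sum_{e\text{ out of }x}F(e)\le\nu(x),\qquad\|f(e)\|\le\Gamma F(e),\tag{B.1}$$
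$$\sum_{e\text{ into }x}f(e)-\sum_{e\text{ out of }x}f(e)=\nu(x)\theta_x.\tag{B.2}$$

Let $\varphi$ be the standard normal density on $\mathbb R^{\mathbb V}$.

**Lemma B.1.** *Take a $(\Gamma,n)$-flow with $\Gamma\ge1/2$ and $n\ge1$, and put $\sigma=\Gamma\sqrt{2\log(400n)}$. There is a process $(Y_t,Z_t)$ with finite lifetime $\zeta$ and the following properties. The walk $Y$ enters along an arc from $o$, follows arcs, and either reaches $\partial$ or is killed. Let $\Omega$ be the event that it reaches $\partial$.*

*(a) We have $dZ_t/dt=\theta_{Y_t}/\sigma$. From a state $x$, the walk takes the arc $e$ at rate at most $2F(e)/\nu(x)$.*

*(b) The expected time spent in $\{x\}\times A$ is at most $\nu(x)\int_A\varphi$.*

*(c) $\mathbb P(\Omega)\ge0.99$.*

*(d) Let $\Theta=\int_0^\zeta\theta_{Y_t}\,dt$, and let $K_0$ be the set of nodes labeling the visited states. For all $w\ge0$,*
$$\mathbb E[e^{\langle w,\Theta\rangle};\Omega]\le2e^{2\sigma^2\|w\|^2},\qquad\mathbb E[e^{w(K_0)};\Omega]\le2e^{170\sigma^2\|w\|^2}.$$

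*Proof. Construction.* Discard the states with $\nu(x)=0$ and the arcs with $F(e)=0$. For $z\in\mathbb R^{\mathbb V}$, put
$$J_e(z)=F(e)-\langle f(e),z\rangle/\sigma.$$
Let $\bar J_e$ be $J_e$ clipped to the interval $[0,2F(e)]$, and let $\delta_e=|J_e-\bar J_e|$. By symmetry, $\int\bar J_e\varphi=F(e)$.

Choose the first arc $e$ out of $o$, together with $Z_0$, with joint density $\bar J_e(z)\varphi(z)$. This density has total mass $1$. At $(x,z)$, the field moves with velocity $\theta_x/\sigma$, and the walk takes an outgoing arc $e$ at rate $\bar J_e(z)/\nu(x)$. It is killed at rate $\nu(x)^{-1}\sum_e\delta_e(z)$, where the sum is over all arcs into or out of $x$. The total jump rate is at most $2$, so the process is well defined, and (a) holds.

*Proof of (b).* By (B.2) and the conservation of $F$,
$$\sum_{e\text{ out of }x}J_e(z)-\sum_{e\text{ into }x}J_e(z)=\nu(x)\langle\theta_x,z\rangle/\sigma.$$
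Put $\rho_x=\nu(x)\varphi$ and $\beta_x=\varphi\sum_{e\text{ into }x}\bar J_e$. Let $\lambda_x(z)$ be the total rate of jumping and killing. We have $\nabla\varphi(z)=-z\varphi(z)$, and the killing term covers the clipping errors. Hence
$$\sigma^{-1}\langle\theta_x,\nabla\rho_x\rangle+\lambda_x\rho_x\ge\beta_x.$$
Integrating along the line $z_t=z-t\theta_x/\sigma$ gives
$$\rho_x(z)\ge\int_0^\infty\beta_x(z_t)\exp\Big(-\int_0^t\lambda_x(z_s)\,ds\Big)\,dt.\tag{B.3}$$
The right side is the occupation density produced by entries into $x$ with intensity $\beta_x$.

Call the time between two successive jumps a sojourn. Suppose that the entry points of the first $j$ sojourns have total intensity at most $\beta_x$ at each $x$. This holds for $j=1$. By (B.3), these sojourns have total occupation density at most $\rho_x$. Their exits along an arc $e$ therefore have intensity at most $\bar J_e\varphi$. Adding the initial entry proves the supposition for $j+1$.

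Letting $j\to\infty$ proves (b). In particular $\mathbb E\zeta\le n$. The same argument bounds the intensity of jumps into $\partial$:
$$\mathbb P(Z_\zeta\in dz,\ \Omega)\le\sum_{e\text{ into }\partial}\bar J_e(z)\varphi(z)\,dz\le2\varphi(z)\,dz.\tag{B.4}$$

*Proof of (c).* By (B.1), $\int\delta_e\varphi=F(e)\,\mathbb E(|\xi|-1)_+$, where $\xi$ is centered normal with standard deviation at most $\Gamma/\sigma\le1$. This is at most $F(e)e^{-\sigma^2/(2\Gamma^2)}$. Also $\sum_eF(e)\le n+1$. By (b), the probability of being killed is at most
$$2\sum_e\int\delta_e\varphi\le\frac{2(n+1)}{400n}\le0.01.$$

*Proof of (d).* We have $\Theta=\sigma(Z_\zeta-Z_0)$, and $Z_0$ has density at most $2\varphi$. By (B.4) and the Cauchy–Schwarz inequality,
$$\mathbb E[e^{\langle w,\Theta\rangle};\Omega]\le\big(\mathbb E[e^{2\sigma\langle w,Z_\zeta\rangle};\Omega]\ \mathbb Ee^{-2\sigma\langle w,Z_0\rangle}\big)^{1/2}\le2e^{2\sigma^2\|w\|^2}.$$

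Let $N_v$ count the jumps out of states labeled $v$, so that $\mathbf 1_{K_0}\le N$ on $\Omega$. Put $u_v=w_v1\{w_v\le1\}$. On $\Omega$,
$$w(K_0)\le\|w\|^2+\langle u,N\rangle.$$
The jump rates are at most $2$, and $2(e^{2u_v}-1)\le13u_v$. Hence $\exp(2\langle u,N\rangle-13\langle u,\Theta\rangle)$, with $N$ and $\Theta$ accumulated up to time $t\wedge\zeta$, is a nonnegative supermartingale. Its terminal value has mean at most $1$. A second use of Cauchy–Schwarz gives
$$\mathbb E[e^{\langle u,N\rangle};\Omega]\le\mathbb E[e^{13\langle u,\Theta\rangle};\Omega]^{1/2}\le\sqrt2\,e^{169\sigma^2\|w\|^2}.$$
Since $\sigma\ge1$, the second bound follows. ∎

### C. Proofs of the main results

#### C.1. Proof of Theorem 1

For $u\in\mathbb R^U$, let
$$\mathcal E_U(u)=\sum_{\{x,y\}\text{ edge of }G[U]}(u_x-u_y)^2+k^{-2}\|u\|^2.$$
Then
$$1/g_U(v,v)=\min\{\mathcal E_U(u):u_v=1\}.\tag{C.1}$$
Restricting $u$ to a subset cannot raise its energy, so $g_U(v,v)\ge g_{U'}(v,v)$ when $v\in U\subset U'$. Also,
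$$\|W_{U,v}\|^2\le2\,\mathcal E_U(g_U(v,\cdot))=2g_U(v,v).\tag{C.2}$$

Each $g_{U_i}(v_i,v_i)$ is at least $R_k$ by definition. Given a nonempty $U$, let $v_i$ be its first node to be peeled. Then $U\subset U_i$, so $g_U(v_i,v_i)\ge g_{U_i}(v_i,v_i)$. This proves the formula for $R_k$.

**The margin.** Let $K\in\mathcal C_k$, and let $v_i$ be its first node to be peeled, so that $K\subset U_i$. Write $u=g_{U_i}(v_i,\cdot)$ and $W=W_{U_i,v_i}$. Let $x$ minimize $u$ over $K$.

Summing $W$ along a simple path in $K$ from $v_i$ to $x$ gives $W(K)\ge u_{v_i}-u_x$. The last term of (2.1) gives $W(K)\ge u(K)/k\ge u_x$. Hence $W(K)\ge u_{v_i}/2$. By (C.2),
$$W(K)/\|W\|\ge\sqrt{u_{v_i}/8}\ge\sqrt{R_k/8}.$$
The bound on the risk follows from (1.1).

**The lower bound.** Write $R=R_k$, and let $U$ attain the minimum that defines it. Passing to a component, we may take $G[U]$ connected. Write $g=g_U$. Testing (C.1) with $\mathbf 1_{\{v\}}$ and with $\mathbf 1_U$ gives $R\ge1/(\Delta+1)$ and $|U|\ge k^2/R$. Set
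$$n=64k,\quad\Gamma=64\sqrt{2\Delta R},\quad\sigma=\Gamma\sqrt{2\log(400n)},\quad h=\lceil36\sigma^2\rceil,\quad H=(\Delta+1)h.$$
Then $\Gamma\ge1$ and $H\le C\Delta^2R\log(ek)$. If $H>k$, the result follows from (A.2). So assume $H\le k$. Then $R\le k$ and $|U|\ge k\ge h$.

*Step 1: a flow.* The matrix $A(x,v)=W_{U,v}(x)^2$, indexed by $U$, has positive entries. Its column sums are at most $2R$ by (C.2). By the Perron–Frobenius theorem, it has a positive eigenvector with eigenvalue at most $2R$. Write this eigenvector as $(\nu(v)^2)$, with $\nu>0$ and $\sum_v\nu(v)=n$.

For $x\in U$, let $P_x\in\mathbb R^{\mathbb V}$ have coordinates $\nu(v)g(v,x)$ for $v\in U$, and zero elsewhere. The definition of $g$ and the eigenvector equation give, with sums over neighbors in $U$,
$$\sum_{y\sim x}(P_x-P_y)+k^{-2}P_x=\nu(x)\mathbf 1_{\{x\}},\tag{C.3}$$
$$\sum_{y\sim x}\|P_x-P_y\|^2+k^{-2}\|P_x\|^2\le2R\,\nu(x)^2.\tag{C.4}$$

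Take $U$ as the set of states, with $\theta_x=\mathbf 1_{\{x\}}$. Use both orientations of each edge of $G[U]$, and all the arcs $(o,x)$ and $(x,\partial)$. Put
$$f(y,x)=\tfrac12(P_x-P_y),\qquad f(o,x)=k^{-2}P_x,\qquad f(x,\partial)=0,$$
$$F(y,x)=\|f(y,x)\|/\Gamma,\qquad F(o,x)=F(x,\partial)=\nu(x)/n.$$
Since $F(x,y)=F(y,x)$, this $F$ is a unit flow. Equation (B.2) is (C.3). By (C.4),
$$\|f(o,x)\|\le\sqrt{2R}\,\nu(x)/k\le\Gamma F(o,x).$$
By (C.4) and Cauchy–Schwarz, the flow out of $x$ is at most
$$\frac{\sqrt{2\Delta R}}{2\Gamma}\,\nu(x)+\frac{\nu(x)}n\le\nu(x).$$
We thus have a $(\Gamma,n)$-flow, and we run the walk of Lemma B.1. Its range $K_0$ is connected, but may have fewer than $k$ nodes.

*Step 2: enlarging the range.* We partition $U$ into connected blocks with sizes in $[h,H]$. Root a spanning tree of $G[U]$. While at least $h$ nodes remain, cut off a minimal set of at least $h$ nodes consisting of a node and all its remaining descendants. Each such set has at most $\Delta h$ nodes. Merge the leftover nodes with the last set.

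Given the trajectory, select each block $B$ independently with probability $p_B=\min(1,\Theta(B)/|B|)$. Let $K_1$ be the union of the selected blocks. Each of them meets $K_0$, so $K_0\cup K_1$ is connected.

Call a time $t$ *good* if $|Z_t(B)|\le3\sqrt{|B|}$ for the block $B$ containing $Y_t$, and *bad* otherwise. The quantity $Z_t(B)$ never decreases, and it grows at rate $1/\sigma$ while the walk is in $B$. The good time spent in $B$ is therefore at most $6\sigma\sqrt{|B|}\le|B|$. So the total good time is at most
$$Q:=\sum_B\min(|B|,\Theta(B)).$$

By Lemma B.1(b), the expected bad time is at most $0.003n$, so the bad time exceeds $n/8$ with probability at most $0.024$. The rate of jumping to $\partial$ is at most $2/n$, so $\mathbb P(\Omega,\ \zeta<n/4)\le1/2$. Hence, with probability at least $0.46$, the event $\Omega$ occurs and $Q\ge n/8=8k$.

Given the trajectory, $|K_1|$ has mean $Q$ and variance at most $HQ\le kQ$. When $Q\ge8k$, Chebyshev's inequality bounds the conditional probability that $|K_1|<k$ by $8/49$. The event $E=\Omega\cap\{|K_1|\ge k\}$ therefore has probability at least $1/3$.

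*Step 3: the prior.* Let $w\ge0$, and let $\bar w$ be its average over each block, so that $\|\bar w\|\le\|w\|$. The blocks with $w(B)>1$ contribute at most $\sum_Bw(B)^2\le H\|w\|^2$ to $w(K_1)$. For the other blocks, $e^{w(B)}-1\le2w(B)$. Thus
$$\mathbb E[e^{w(K_1)}\mid Y,Z]\le\exp\big(H\|w\|^2+2\langle\bar w,\Theta\rangle\big).$$
Lemma B.1(d) and Cauchy–Schwarz now give
$$\mathbb E[e^{w(K_0\cup K_1)};\Omega]\le2e^{CH\|w\|^2}.$$

Condition on $E$, and let $K$ be a connected subset of $K_0\cup K_1$ with exactly $k$ nodes. Then $\mathbb Ee^{w(K)}\le6e^{CH\|w\|^2}$ for all $w\ge0$. Lemma A.1 gives $\gamma_{\mathcal C_k}\ge1-C\mu\sqrt{H\log(ek)}$, which is the stated bound. ∎

#### C.2. Proofs of Corollary 1 and Proposition 1

By the monotonicity noted after (C.1),
$$\min_vg_{\mathbb V}(v,v)\le R_k\le\max_vg_{\mathbb V}(v,v).$$
On a transitive graph, both sides equal $m^{-1}\operatorname{tr}g_{\mathbb V}$. The second part of Corollary 1 follows from $g_{\mathbb V}=\int_0^\infty e^{-t/k^2}e^{-tL_{\mathbb V}}dt$.

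For the comb, put $h=\lceil k^{2/3}\rceil$ and first take $U=\{(i,j):j\le h\}$. From any $v\in U$, send a unit current to the spine and spread it evenly over $h$ neighboring teeth. Send it to the ground evenly from their $h^2$ nodes. The energy is at most $2h+1+k^2/h^2\le4h$. Thomson's principle gives $R_k\le4h$.

Now let $U$ be arbitrary. Suppose that it contains a vertical run of more than $h$ nodes. Let $u$ equal $1$ at the top of a maximal such run, decrease linearly to $0$ over $h$ steps, and vanish elsewhere. Then $\mathcal E_U(u)\le1/h+h/k^2$.

If there is no such run, each component of $U$ has at most $h$ nodes on each vertical line. On the component of a node $(i_0,j_0)$, take $u_{(i,j)}=(1-|i-i_0|/h)_+$, and take $u=0$ elsewhere. Then $\mathcal E_U(u)\le2/h+2h^2/k^2$. In both cases the energy is at most $C/h$, so (C.1) gives $R_k\ge ch$.

The comb is a tree, so it has at most $m^2$ paths. The threshold for paths follows from (1.1) and (A.2).

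Finally, let $K$ consist of the top $k$ nodes of a tooth, and couple $\mathrm H_0$ and $\mathrm H_{1,K}$ through the same noise. At most $k$ clusters meet $K$. If $\mu\to0$, their sums are all $o(k)$ in probability under both hypotheses. Consider the first $\lceil3k/4\rceil$ spine nodes, together with the $\lfloor k/4\rfloor$ of their upper neighbors that have the largest values. This cluster avoids $K$, and its sum is at least $ck$ with probability tending to $1$. So, with probability tending to $1$, the scan statistic takes the same value under both hypotheses. ∎

#### C.3. A polyhedral norm

The next two proofs use the following device to obtain linear programs. Let $\chi$ be the linear interpolation of $t^2$ at the multiples of $1/m$, and put
$$\|z\|'=\max\Big\{\langle u,z\rangle:\ u\in[-1,1]^{\mathbb V},\ \sum_v\chi(u_v)\le1\Big\}.$$
Since $t^2\le\chi(t)\le t^2+1/(4m^2)$, we have $\|z\|\le2\|z\|'\le2\|z\|$. By linear programming duality, the condition $\|z\|'\le s$ can be expressed by polynomially many rational linear constraints with auxiliary variables.

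#### C.4. Proof of Theorem 2

The recursive decomposition and its rounding are adapted from approximation algorithms for Steiner trees and dynamic programs [5, 11, 12].

**The decomposition.** A *task* $(r,Q,j)$ asks for a tree with $j$ edges that contains the node $r$ and the set $Q$. Each task has *options*.

- If $j=1$, an option is a neighbor $v$ of $r$ with $Q\subset\{r,v\}$. It *emits* $v$.
- If $j\ge2$, an option consists of a node $z$, a partition $Q=Q_1\cup Q_2$, and integers $j_1,j_2\le2j/3$ with sum $j$. Its subtasks are $(r,Q_1\cup\{z\},j_1)$ and $(z,Q_2,j_2)$.
- There is also an initial task, with one option for each $r\in\mathbb V$. That option emits $r$ and has the subtask $(r,\varnothing,k-1)$.

Unfold this recursion into a tree. A chain from the root contains at most $D\le C\log k$ options, and $|Q|\le D$ throughout. The total number of options is therefore $S\le m^{C\log k}$.

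A *derivation* chooses an option for the initial task and for each subtask of each chosen option. It emits $k$ nodes, possibly with repetition. By induction, the nodes emitted below a task $(r,Q,j)$, together with $r$, form a connected set containing $Q$. So the set emitted by a derivation is connected.

Conversely, every $K\in\mathcal C_k$ is emitted without repetition by some derivation. Indeed, a tree with $j\ge2$ edges splits at a centroid into two subtrees that share one node and have at most $2j/3$ edges each.

Consider vectors $y\ge0$ indexed by the options. For an option $b$, let $x_b(y)$ be the sum of $y_{b'}\mathbf 1_{\{v\}}$ over the options $b'$ at or below $b$ that emit a node $v$. Let $\mathcal Y$ be the polytope defined by three conditions:

- the options of the initial task have total weight $1$;
- the options of each subtask of $b$ have total weight $y_b$;
- $x_b(y)\le y_b\mathbf 1_{\mathbb V}$ for every $b$.

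Each $K\in\mathcal C_k$ gives a zero–one point $y\in\mathcal Y$ with $x_b(y)\le y_b\mathbf 1_K$. Let $\Gamma=\Gamma_k(G)$ be the least $a$ such that some $y\in\mathcal Y$ has $\|x_b(y)\|\le ay_b$ for all $b$. Then $1\le\Gamma\le\sqrt k$.

**The bank.** If $0\le a<\Gamma$, then $\min_{y\in\mathcal Y}\sum_b(\|x_b(y)\|-ay_b)_+>0$. Each summand is the maximum of $\langle w_b,x_b(y)\rangle-a\|w_b\|y_b$ over $w_b\ge0$ in the unit ball. By the minimax theorem, there are vectors $w_b\ge0$ with
$$\sum_b\big(\langle w_b,x_b(y)\rangle-a\|w_b\|y_b\big)>0\qquad\text{for all }y\in\mathcal Y.\tag{C.5}$$
At the point given by $K$, some summand is positive, so $w_b(K)>a\|w_b\|$. The nonzero $w_b$, normalized, therefore have margin at least $a$.

To compute them, replace $>0$ by $\ge1$ and $\|\cdot\|$ by $2\|\cdot\|'$ in (C.5), and dualize the minimum over $\mathcal Y$. The result is a linear program of size polynomial in $S$. It is feasible when $2a<\Gamma$, and its solutions satisfy (C.5). The largest feasible power of $2$ has $a\ge\Gamma/4$.

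**The prior.** If $\Gamma^2>k/4$, the lower bound follows from (A.2). Otherwise, fix an optimal $y$, discard the options with $y_b=0$, and put $q_b=x_b(y)/y_b$. Thus $\|q_b\|\le\Gamma$ and $0\le q_b\le\mathbf 1_{\mathbb V}$.

Starting from an option $b$, choose in each subtask, independently, the option $b'$ with probability $y_{b'}/y_b$, and continue downward. The vector $N_b$ counting the emitted nodes has mean $q_b$.

Put $\eta=1/(4D)$. We claim that if $w\ge0$ and $\langle w,q_b\rangle\le\eta$ for all $b$, then
$$\mathbb Ee^{\langle w,N_b\rangle}\le e^{2\langle w,q_b\rangle}\qquad\text{for all }b.\tag{C.6}$$
Indeed, for an option of height $i$, this holds with $(1+2\eta)^i\le2$ in place of $2$. For the induction step, use $e^s\le1+(1+2\eta)s$ on $[0,2\eta]$, average over the options of each subtask, and multiply over the subtasks.

Fix an option $b_0$ of the initial task. Expand $\|N_{b_0}\|^2$ over pairs of emissions. The diagonal contributes $k$. Every other pair is separated at a unique chosen option $b$. Given $b$, its two parts are independent, with means $q',q''\le\mathbf 1_{\mathbb V}$. Their expected contribution is
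$$2\langle q',q''\rangle\le q'(\mathbb V)+q''(\mathbb V),$$
which is the number of emissions at or below $b$. These numbers sum to at most $k$ at each of at most $D-1$ depths. Hence $\mathbb E\|N_{b_0}\|^2\le kD$.

Let $N$ be the sum of $M=4D$ independent copies of $N_{b_0}$. Its support is connected, since all the copies contain the node emitted by $b_0$. Moreover, $N(\mathbb V)=Mk$ and
$$\mathbb E\|N\|^2\le MkD+M^2\Gamma^2\le M^2k/2.$$
With probability at least $1/2$, we have $\|N\|^2\le M^2k$. The support then has at least $k$ nodes, by Cauchy–Schwarz.

Applying (C.6) to $w=\eta q_b/\Gamma^2$ gives $\mathbb Ee^{\langle w,N\rangle}\le e^2$. Put $\ell=4D\Gamma^2\log(30S)$. By Markov's inequality and a union bound, with probability at least $3/4$ we have $\langle q_b,N\rangle\le\ell$ for all $b$.

Condition on both events, which together have probability at least $1/4$. Let $K$ be a connected set of $k$ nodes in the support of $N$. Then $q_b(K)\le\ell$ for all $b$. If $\mu^2\ell\le\eta$, we may fix $K$ and apply (C.6) with $w=\mu^2\mathbf 1_K$ to an independent copy of $N$. This gives
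$$\mathbb Ee^{\mu^2|K\cap K'|}-1\le4\big(e^{2M\mu^2\ell}-1\big)\le CD\mu^2\ell.$$
By (A.1), $\gamma_{\mathcal C_k}\ge1-C\mu\sqrt{D\ell}$. This inequality is trivial if $\mu^2\ell>\eta$. Since $D\ell\le C\Gamma^2(\log k)^3\log m$, the lower bound follows. Combining it with (1.1) proves the last assertion. ∎

#### C.5. Proof of Theorem 3

**The bank.** Let $\psi$ satisfy (3.1), and let $\pi$ be a route with cluster $K$. For $e\in\pi$, let $K_e\subset K$ consist of the nodes labeling the states after $e$. Summation by parts gives
$$\sum_{x\in\pi}\langle\psi_x,\theta_x\rangle=\sum_{e\in\pi}d_e(K_e)\le\sum_{e\in\pi}d_e^+(K).$$
Hence some arc has $d_e^+(K)>a\|d_e\|\ge a\|d_e^+\|$. The nonzero vectors $d_e^+$, normalized, form a bank with margin at least $a$. This also shows that $\Gamma\le\sqrt n$. The choice $\psi_x=\theta_x$ shows that $\Gamma\ge1/2$.

By scaling and shortest-path duality, (3.1) is solvable exactly when there are $\psi$ and real numbers $p_x$ with $p_o=0$, $p_\partial\ge1$ and
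$$p_y-p_x\le\langle\psi_y,\theta_y\rangle-a\|d_e\|\qquad\text{for every arc }e=(x,y),$$
where $\theta_\partial=0$. Replacing $\|\cdot\|$ by $2\|\cdot\|'$ gives a linear program of polynomial size. It is feasible when $2a<\Gamma$, and its solutions satisfy (3.1). The largest feasible power of $2$ has $a\ge\Gamma/4$.

**The prior.** The inequalities in (3.1) are strict and finite in number, so they have no solution at $a=\Gamma$. For a unit flow $F$, let $\nu(x)$ be the flow through $x$. The function
$$(F,\psi)\mapsto\sum_x\nu(x)\langle\psi_x,\theta_x\rangle-\Gamma\sum_eF(e)\|d_e\|$$
is linear in $F$ and concave in $\psi$. For each $\psi$, its minimum over $F$ is nonpositive. Apply the minimax theorem with $\psi$ in a unit ball, and use homogeneity. We obtain one unit flow $F$ such that
$$\sum_x\langle\psi_x,\nu(x)\theta_x\rangle\le\Gamma\sum_eF(e)\|d_e\|\qquad\text{for all }\psi.$$

The right side is the support function of the compact convex set
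$$\Big\{\Big(\sum_{e\text{ into }x}f(e)-\sum_{e\text{ out of }x}f(e)\Big)_x:\ \|f(e)\|\le\Gamma F(e)\text{ for all }e\Big\}.$$
So $(\nu(x)\theta_x)_x$ belongs to this set. Since the trellis is acyclic, $F$ is a mixture of routes, and $\sum_x\nu(x)\le n$. We therefore have a $(\Gamma,n)$-flow.

Run the walk of Lemma B.1 and condition on $\Omega$. The walk then follows a route, so $K_0\in\mathcal K$ and $|K_0|\le n$. By parts (c) and (d), Lemma A.1 applies with $\tau^2=170\sigma^2\le C\Gamma^2\log(en)$. It gives $\gamma_{\mathcal K}\ge1-C\mu\Gamma\log(en)$. ∎
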